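\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\allowdisplaybreaks
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}
\def\Qb{\overline{\mathbb Q}}
\def\s{{\bf s}}\def\ab{{\bf a}}\def\cb{{\bf c}}\def\p{{\bf p}}\def\Nb{{\bf N}}
\def\tb{{\boldsymbol\theta}}\def\eps{\varepsilon}
\def\HH{{\mathcal H}}

\begin{document}
\title{Algebraic relations and trivial zeros of Euler-Zagier multiple zeta-functions at negative integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\\
{\it\small We determine all polynomial relations among the values of the Euler-Zagier functions $\zeta_n(a_1s,\dots,a_ns)$ at $s=-k$ which hold for infinitely many $k$. They all follow from the harmonic product and a reflection formula, and an explicit set of Lyndon words gives free generators. We also solve Zhao's problem on trivial zeros for the central values, in every depth and up to finitely many points, on every lattice line along which all coordinates tend to $-\infty$. There are exactly three families of zeros. The proofs combine a complete asymptotic expansion of the values, the transcendence of $\pi$, and the monodromy of iterated integrals of cotangents.}

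\medskip
\noindent{\small\bf Mathematics Subject Classifications: Primary 11M32; Secondary 11B68, 11J81.}

\section{Introduction and main results}

Throughout, $\N=\{1,2,\dots\}$, and $\Qb\subset\C$ is the field of algebraic numbers. The sum of the coordinates of a vector ${\bf x}$ is written $|{\bf x}|$.

The Euler-Zagier multiple zeta-function
$$
\zeta_n(\s)=\sum_{0<m_1<\dots<m_n}m_1^{-s_1}\cdots m_n^{-s_n}
$$
continues meromorphically to $\C^n$ (\cite{AET}, \cite{Zh}). Most points $-\Nb$ with $\Nb\in\N^n$ are points of indeterminacy. Call $\tb\in\C^n$ {\it admissible} if $\theta_j+\dots+\theta_n\ne0$ for every $j$. By a theorem of Y. Komori \cite{Ko1}, the limit
$$
\zeta^{\tb}(-\Nb):=\lim_{t\to0}\zeta_n(-\Nb+t\tb)
$$
exists for admissible $\tb$. For $\tb=(1,\dots,1)$ it is the {\it central value} $\zeta^C(-\Nb)$ of S. Akiyama, S. Egami and Y. Tanigawa \cite{AET}. After further work in \cite{AT} and \cite{On}, D. Essouabri and K. Matsumoto \cite{EM} expressed these limits, for a larger class of functions, as explicit sums of products of Bernoulli numbers.

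For $n=1$, Euler's formulas also tell us how large the values are and which of them vanish. For $n\ge2$ the explicit sums have many terms of both signs, and they do not answer such questions. J. Zhao \cite{Zh} found trivial zeros in depths 2 and 3 and asked for the complete set. K. Kamano \cite{Ka} proved that $\zeta^C(-2m,\dots,-2m)=0$. S. Rutard and T. Shinohara \cite{RS} recently listed these as the main known results on trivial zeros in the Euler-Zagier case, and pointed out that the formula of \cite{EM} leaves the question of vanishing open. The size of the values has been studied for identical arguments in \cite{MMT} and for $n=2$ in \cite{HMO}.

A zero is the simplest kind of relation. Our first result describes all algebraic relations which persist when the indices are dilated. We need the following notation.
\begin{enumerate}
\item $\mathfrak H$ is the $\Q$-vector space with basis the words $\ab=(a_1,\dots,a_n)$, $n\ge0$, $a_j\in\N$. It carries the harmonic product, whose unit is the empty word and which satisfies
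$$(a,u)*(b,v)=(a,u*(b,v))+(b,(a,u)*v)+(a+b,u*v).$$
\item For $k\in\N$, the algebra homomorphism $Z_k:\mathfrak H\to\Q$ is given by
$$Z_k(\ab):=\zeta_n(a_1s,\dots,a_ns)\big|_{s=-k}=\zeta^{\ab}(-k\ab).$$
\item For $\eps\in\{0,1\}$, the ideal $\mathfrak R_\eps\subset\mathfrak H$ is generated by the elements
\begin{equation}\label{Rdef}
\sum_{j=0}^n(-1)^{\eps(a_1+\dots+a_j)}(a_j,\dots,a_1)*(a_{j+1},\dots,a_n)\qquad(n\ge1).
\end{equation}
\item A {\it Lyndon word} is a non-empty word which is lexicographically smaller than each of its proper non-empty suffixes. The set $\mathcal L_\eps$ consists of the Lyndon words $(a_1,\dots,a_n)$ with $n\equiv\eps|\ab|\pmod 2$.
\end{enumerate}

\begin{theorem}\label{T1}
Let $\eps\in\{0,1\}$, and let $k$ run through the positive integers congruent to $\eps$ modulo $2$.
\begin{enumerate}
\item Choose an admissible $\tb(\ab)$ for each $\ab\in\mathcal L_\eps$. Let $P$ be a non-zero polynomial over $\Qb[k]$ in variables indexed by $\mathcal L_\eps$. Then, for all sufficiently large $k$,
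$$P\Big(\big(\zeta^{\tb(\ab)}(-k\ab)\big)_{\ab\in\mathcal L_\eps}\Big)\neq0 .$$
\item Let $h\in\mathfrak H$. If $h\in\mathfrak R_\eps$, then $Z_k(h)=0$ for all $k$. Otherwise $Z_k(h)=0$ for only finitely many $k$. The algebra $\mathfrak H/\mathfrak R_\eps$ is the polynomial algebra on $\mathcal L_\eps$.
\end{enumerate}
\end{theorem}

Our second result concerns Zhao's problem, and here the line need not pass through the origin. Call $\Nb\in\N^n$ {\it special} if its coordinates are even and it has one of the three forms
\begin{equation}\label{shapes}
(A,\dots,A),\qquad (A,B,A,B,\dots,B,A),\qquad(\underbrace{A,\dots,A}_{m},B,\underbrace{A,\dots,A}_{m}).
\end{equation}

\begin{theorem}\label{T2}
If $\Nb$ is special, then $\zeta^C(-\Nb)=0$. Conversely, fix $\ab\in\N^n$, $\cb\in\Z^n$ and an admissible $\tb$, and put $\Nb=k\ab+\cb$. For all sufficiently large integers $k$:
\begin{enumerate}
\item if $\zeta^C(-\Nb)=0$, then $\Nb$ is special;
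\item if $\zeta^{\tb}(-\Nb)=0$, then $|\Nb|$ is even and $(N_1,\dots,N_n)=(N_n,\dots,N_1)$.
\end{enumerate}
\end{theorem}

The threshold for $k$ depends on the line, so we do not exclude sporadic zeros. Lines on which some coordinate is constant are not treated.

The proofs start from a complete asymptotic expansion along $\Nb=k\ab+\cb$ (Proposition \ref{P1}). With $r_j=(a_j+\dots+a_n)/|\ab|$, its first term is
$$
\zeta^{\tb}(-\Nb)=-\frac{2\,|\Nb|!}{(2\pi)^{|\Nb|+1}}
\left(\frac{\cos\pi\big(r_2+\dots+r_n+\frac{n-|\Nb|}2\big)}{\prod_{j=2}^n2\sin\pi r_j}+O\Big(\frac1k\Big)\right).
$$
The coefficients of the expansion are polynomials in $\pi$ over $\Qb$. The main idea is to replace $\pi$ by a variable, which Lindemann's theorem permits. For a fixed generic $k$, the expansion then becomes a convergent series in the new variable. We prove that the resulting analytic functions are algebraically independent by computing their monodromy.

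\section{Preliminary lemmas}

Write $f(y)=1/(e^y-1)=\sum_{p\ge-1}f_py^p$. Then $f_p=B_{p+1}/(p+1)!$, and
\begin{equation}\label{fp}
f_p=-\sum_{v\in\Z\setminus\{0\}}(2\pi iv)^{-p-1}\qquad(p\ge1).
\end{equation}
Put $(s)_p=\Gamma(s+p)/\Gamma(s)$ and $D=-d/db$, with $D^pb^{-s}=(s)_pb^{-s-p}$ for all $p\ge-1$. Consider the formal series
\begin{equation}\label{formal}
\HH(\s;b):=f(D)b^{-s_1}\cdots f(D)b^{-s_n}
=\sum_{p_1,\dots,p_n\ge-1}f_{p_1}\cdots f_{p_n}A_\p(\s)\,b^{-|\s|-|\p|},
\end{equation}
where each operator acts on everything to its right and
$$A_\p(\s)=\prod_{j=1}^n(s_j+\dots+s_n+p_{j+1}+\dots+p_n)_{p_j}.$$

For $\Nb\in\N^n$ we attach to $\p$ a {\it walk} on $\Z$, which records the exponent of $b$. It starts at height $0$. For $j=n,n-1,\dots,1$ in turn, it first {\it jumps} up by $N_j$. It then makes $p_j$ unit {\it down-steps} if $p_j\ge0$, or one unit {\it up-step} if $p_j=-1$. It ends at height $|\Nb|-|\p|$.

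Put $\Theta_j=\theta_j+\dots+\theta_n$. Then $A_\p(-\Nb+t\tb)$ is a product over the unit steps. At stage $j$, a down-step from height $h$ contributes $t\Theta_j-h$, and an up-step to height $h$ contributes $(t\Theta_j-h)^{-1}$.

The next lemma is a version of the known explicit formulas (\cite{On}, \cite{EM}) which is suited to estimates.

\begin{lemma}\label{L1}
Let $\Nb\in\N^n$ and let $\tb$ be admissible. The limit $A^{\tb}_\p=\lim_{t\to0}A_\p(-\Nb+t\tb)$ exists. It is zero unless every excursion of the walk below $0$ ends with an up-step. Moreover
\begin{equation}\label{explicit}
\zeta^{\tb}(-\Nb)=\sum_{|\p|=|\Nb|}f_{p_1}\cdots f_{p_n}A^{\tb}_\p .
\end{equation}
\end{lemma}
{\bf Proof of Lemma \ref{L1}:}
Each excursion below $0$ begins with a down-step from $0$, which gives a simple zero at $t=0$. A pole comes only from an up-step to $0$, and such a step ends an excursion. This proves the first two assertions. In particular $A^\tb_\p=0$ if $|\p|>|\Nb|$. So $\HH(-\Nb+t\tb;b)$ tends coefficientwise to a polynomial $\HH_0(b)$, whose constant term is the right-hand side of \eqref{explicit}.

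For $b\ge0$ let $H(\s;b)=\sum_{0<m_1<\dots<m_n}\prod_j(m_j+b)^{-s_j}$, continued meromorphically. As $b\to\infty$ it has the asymptotic expansion \eqref{formal}, locally uniformly where no $s_j+\dots+s_n$ is an integer. For $n=1$ this is the Euler-Maclaurin formula. The general case follows by inserting the expansion of depth $n-1$ into $\sum_{m\ge1}(m+b)^{-s_1}H(s_2,\dots,s_n;m+b)$.

By \cite[Theorem 1]{EM}, the limit $H_0(b)=\lim_{t\to0}H(-\Nb+t\tb;b)$ exists. Cauchy's formula on a small circle in $t$ gives $H_0(b)-\HH_0(b)=O(1/b)$. Both $H$ and $\HH$ satisfy
\begin{equation}\label{diff}
H(\s;b-1)-H(\s;b)=b^{-s_1}H(s_2,\dots,s_n;b),
\end{equation}
the latter because $(e^D-1)f(D)=1$. By induction on $n$, the difference $H_0-\HH_0$ is periodic, and hence it is zero. Now put $b=0$.\qed

\medskip
The following {\it reflection formula} is contained in Komori's evaluation of his unified multiple zeta-function (\cite{Ko2}; see also \cite[\S5]{OY}). We include a short proof.

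\begin{lemma}\label{L2}
Let $\Nb\in\N^n$ with $n\ge1$, and let all $\theta_j>0$. Then
$$
\sum_{j=0}^n(-1)^{N_1+\dots+N_j}\zeta^{(\theta_j,\dots,\theta_1)}(-N_j,\dots,-N_1)\,
\zeta^{(\theta_{j+1},\dots,\theta_n)}(-N_{j+1},\dots,-N_n)=0,
$$
where a value of depth $0$ is $1$.
\end{lemma}
{\bf Proof of Lemma \ref{L2}:}
Put $\HH_j^+=\HH(s_{j+1},\dots,s_n;b)$ and $\HH_j^-=f(-D)b^{-s_j}\cdots f(-D)b^{-s_1}$, and set
$$Q(b)=\sum_{j=0}^n\HH_j^-\HH_j^++\sum_{j=1}^n\HH_{j-1}^-\,b^{-s_j}\,\HH_j^+ .$$
By \eqref{diff} we have $Q(b)=\sum_j\HH_j^-(b)\HH_j^+(b-1)$. The analogous equation for $\HH_j^-$ gives $Q(b)=\sum_j\HH_j^-(b+1)\HH_j^+(b)$. Hence $Q(b+1)=Q(b)$. Since $Q\in b^{-|\s|}\C((1/b))$, its leading term shows that $Q=0$ when $|\s|\notin\Z$.

Put $\s=-\Nb+t\tb$ and let $t\to0$. All the series become polynomials, and the second sum in $Q$ vanishes at $b=0$. By \eqref{explicit}, the first sum at $b=0$ is the sum in the lemma.\qed

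\medskip
From now on $\eps$ is fixed, and the integer $k$ tends to infinity with $k\equiv\eps\pmod2$. A {\it letter} is a function $ak+c$ with $a\in\N$ and $c\in\Z$, and $a$ is its {\it slope}. Letters can be added, they are ordered by their values for large $k$, and each has a parity. We extend the harmonic product to words in these letters, identifying $a\in\N$ with the letter $ak$.

A word $w$ has a depth $\ell(w)$ (its length), a reverse $\bar w$, and a {\it weight} $|w|$, which is the sum of its letters. It is a {\it palindrome} if $w=\bar w$. We call $w$ {\it basic} if it is a Lyndon word and $\ell(w)\equiv|w|\pmod2$. The basic words in $\mathfrak H$ form the set $\mathcal L_\eps$.

For a letter $T$, let $\mathfrak N_T$ be the $\Q$-span of the following elements of weight $T$: the products $u*v$ of two non-empty words, and the elements $v+(-1)^T\bar v$.

\begin{lemma}\label{L3}
Let $w$ be a word of weight $T$.
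\begin{enumerate}
\item Modulo $\mathfrak N_T$, the word $w$ is a linear combination of basic words of weight $T$. If $w\in\mathfrak H$, this holds within $\mathfrak H$.
\item If $w\in\mathfrak N_T$, then $T$ is even and $w$ is a palindrome.
\end{enumerate}
\end{lemma}
{\bf Proof of Lemma \ref{L3}:} Let $n=\ell(w)$.\\
$\bullet$ {\bf Proof of point 1:}
The harmonic product agrees with the shuffle product up to shorter words. The shuffle algebra is generated by the Lyndon words, and its antipode is $v\mapsto(-1)^{\ell(v)}\bar v$ (see \cite{Re}). So, modulo products and shorter words, $w$ is a combination of Lyndon words $v$ of depth $n$, and $\bar v\equiv(-1)^{n-1}v$. If $v$ is not basic, this gives $2v\equiv v+(-1)^T\bar v$. The assertion follows by induction on $n$.\\
$\bullet$ {\bf Proof of point 2:}
M. Hoffman \cite{Ho} proved that the linear map
$$\log w=\sum_{i_1+\dots+i_l=n}\frac{(-1)^{n-l}}{i_1\cdots i_l}\,w_{i_1,\dots,i_l}$$
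takes harmonic products to shuffle products. Here $w_{i_1,\dots,i_l}$ is obtained by adding up the letters in consecutive blocks of lengths $i_1,\dots,i_l\ge1$. This map commutes with reversal.

If $T$ is odd, the depth one part of $\log$ vanishes on $\mathfrak N_T$, but it does not vanish on $w$. So $T$ is even. The antisymmetrized depth two part of $\log$ then vanishes on $\mathfrak N_T$. Writing $P_j$ for the sum of the first $j$ letters of $w$, we obtain
$$\sum_{j=1}^{n-1}\frac{(P_j,T-P_j)-(T-P_j,P_j)}{j(n-j)}=0 .$$
Hence the set $\{P_1<\dots<P_{n-1}\}$ is stable under $P\mapsto T-P$. This means that $P_{n-j}=T-P_j$ for all $j$, that is, $w=\bar w$.\qed

\section{Two key propositions}

Let $w=(N_1,\dots,N_n)$ be a word, with $N_j=a_jk+c_j$. We write $\zeta^\tb(-w)$ for the corresponding sequence of values, and put
$$T_j=N_j+\dots+N_n,\qquad T=T_1,\qquad r_j=\frac{a_j+\dots+a_n}{a_1+\dots+a_n}.$$
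Thus $0<r_j<1$ for $2\le j\le n$. Let $y=(y_2,\dots,y_n)$ and $r=(r_2,\dots,r_n)$. For $p=(p_2,\dots,p_n)\in\Z^{n-1}$ define
\begin{equation}\label{Edef}
E_w(y^p):=\frac{\prod_{j=2}^n(-T_j+p_{j+1}+\dots+p_n)_{p_j}}{(-T)_{p_2+\dots+p_n}}\in\Q(k),
\end{equation}
and extend $E_w$ linearly.

Put $\|p\|=1+\sum|p_j|$. The quotient $E_w(y^p)/r^p$ is a product of $O(\|p\|)$ factors $(1+\gamma/k)^{\pm1}$ with $\gamma=O(\|p\|)$. As a function of $1/k$, it is therefore holomorphic and bounded in a disk of radius $\gg\|p\|^{-2}$. By the formula for power sums, the coefficient of $k^{-l}$ in its logarithm is a polynomial in $p$ of degree at most $l+1$. Hence there are $e_l\in\Q[p]$, with $e_0=1$ and $\deg e_l\le2l$, such that
\begin{equation}\label{Eexp}
E_w(y^p)=r^p\Big(\sum_{l<L}e_l(p)k^{-l}+O_L\big(\|p\|^{2L}k^{-L}\big)\Big)\qquad(\|p\|\le2k^{1/3}).
\end{equation}

For $F$ holomorphic at $r$ we define the formal series
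$$E_w(F):=\sum_{l\ge0}k^{-l}\big(e_l(y_2\partial_2,\dots,y_n\partial_n)F\big)(r).$$
By \eqref{Eexp} this agrees with the first definition on Laurent polynomials. It also shows that the rational function $E_w((y-r)^\beta)$ is $O(k^{-|\beta|/2})$, and that $E_w$ may be applied term by term to the Taylor series of $F$ at $r$. For an indeterminate $X$ put
$$\Phi_w(X):=E_w\Big(\prod_{j=2}^n\cot\big(\pi r_j+X(y_j-r_j)\big)\Big),$$
with $\Phi_w=1$ if $n=1$. All derivatives of $\cot$ at $\pi r_j$ are algebraic. Therefore
\begin{equation}\label{tworings}
\Phi_w(X)\in\Qb[X][[1/k]]\cap\Qb(k)[[X]].
\end{equation}
The substitution $X=\pi$ is injective on $\Qb[X]((1/k))$, because $\pi$ is transcendental.

A {\it contraction} of $w$ is a word obtained by replacing some (possibly none) of the commas in $w$ by plus signs. Set
\begin{equation}\label{Psidef}
\Psi_w(X):=2\sum_u\Big(-\frac12\Big)^{n-\ell(u)}\Big(\frac i2\Big)^{\ell(u)-1}\Phi_u(X),
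\end{equation}
where $u$ runs over the contractions of $w$ with $\ell(u)\equiv T\pmod2$.

\begin{prop}\label{P1}
For every admissible $\tb$, the sequence $(2\pi i)^{T+1}\zeta^\tb(-w)/T!$ has the asymptotic expansion $\Psi_w(\pi)$ in powers of $1/k$.
\end{prop}

\begin{prop}\label{P2}
Let $W$ be a finite set of Lyndon words of depth $n\ge2$. Assume that two words of $W$ have the same weight whenever their weights have the same slope. Then the series $\Phi_w$ $(w\in W)$ are algebraically independent over the field generated over $\Qb(k,X)$ by all $\Phi_u$ with $\ell(u)<n$.
\end{prop}

The assumption on weights holds for words in $\mathfrak H$, and also for words of one fixed weight. Proposition \ref{P2} is proved in Section 4. The two propositions have the following consequence.

\begin{coro}\label{C1}
\begin{enumerate}
\item The series $\Psi_w$, for $w\in\mathcal L_\eps$ of depth at least $2$, are algebraically independent over $\Qb(k,X)$. The same holds for the basic words of depth at least $2$ and of a fixed weight. For a basic word of depth $1$ we have $\Psi_w=2$.
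\item For every word $w$ of weight $T$ and every admissible $\tb$ we have $\zeta^\tb(-w)\ll T!\,(2\pi)^{-T}$. Unless $w$ is a palindrome of even weight, there is a constant $C$ such that, for large $k$,
$$|\zeta^\tb(-w)|\ge k^{-C}\,T!\,(2\pi)^{-T}.$$
\end{enumerate}
\end{coro}
{\bf Deduction of Corollary \ref{C1} from the propositions:}
If $w$ is basic, then $\Psi_w$ is a non-zero multiple of $\Phi_w$ plus a combination of the $\Phi_u$ with $\ell(u)<\ell(w)$. So point 1 follows from Proposition \ref{P2} by induction on the depth.

For point 2, by Proposition \ref{P1} and the transcendence of $\pi$, it suffices to show that $\Psi_w\ne0$ unless $w$ is a palindrome of even weight. For each word take as $\tb$ the vector of its slopes. The values are then values of the functions $\zeta_n(-N_1(s),\dots,-N_n(s))$ of one variable, so they respect the harmonic product. A product of two values of weights $T'$ and $T-T'$ is $O(T'!\,(T-T')!\,(2\pi)^{-T})$, which is exponentially smaller than $T!\,(2\pi)^{-T}$. Together with Lemma \ref{L2}, this shows that the linear map $w\mapsto\Psi_w$ vanishes on $\mathfrak N_T$.

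By point 1, this map sends the basic words of weight $T$ to linearly independent series. By Lemma \ref{L3}, the equality $\Psi_w=0$ therefore forces $w\in\mathfrak N_T$, and then $w$ is a palindrome of even weight.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{P1}:}
For $n=1$ this follows from \eqref{fp} and \eqref{explicit}, so let $n\ge2$. The sum \eqref{explicit} has $O(k^{n-1})$ terms, and in each of them $f_{p_1}\cdots f_{p_n}\ll(2\pi)^{-T}$. We may therefore discard the terms with $A^\tb_\p\ll T!\exp(-ck^{1/3})$, where $c>0$ is fixed. The product of the factors coming from up-steps and from down-steps from $0$ has a bounded limit. So $A^\tb_\p$ is at most a constant times the product of $|h|$ over the down-steps from heights $h\ne0$. Put $P=p_2+\dots+p_n$.

\smallskip
\noindent$\bullet$ {\bf Walks which go below $0$:}
Assume $A^\tb_\p\neq0$. Cut the walk at both ends of each excursion below $0$. By Lemma \ref{L1} we obtain loops from $0$ to $0$, each on one side of $0$.

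A loop with $d$ down-steps contributes at most $d!$. Indeed, in a loop above $0$, the $l$-th down-step from the end starts at height at most $l$. In a loop below $0$, the $l$-th down-step starts at a height of absolute value less than $l$.

The first loop contains the jump $N_n$. The second loop also contains a jump, since it ends with an up-step and every up-step comes directly after a jump. So each of these two loops has $\gg k$ down-steps. The whole walk has at most $T+n$ down-steps. Hence $A^\tb_\p\ll d!\,(T+n-d)!$ with $d\gg k$ and $T+n-d\gg k$. This is exponentially smaller than $T!$.

\smallskip
\noindent$\bullet$ {\bf The other walks with $P>k^{1/3}$:}
The stages $j\ge2$ contain at least $P$ and fewer than $P+n$ down-steps. Number these from $0$, and let $\rho=(1+r_2)/2<1$. For large $k$, the step with number $l$ starts at height at most $T_2+n-l\le\rho(T-l)$. The stage $j=1$ contributes $(T-P)!$. Hence $A^\tb_\p\ll T^n\rho^P\,T!$, and these terms can be discarded too.

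\smallskip
\noindent$\bullet$ {\bf The terms with $P\le k^{1/3}$:}
Here no factor has a zero or a pole at $t=0$, and $p_1=T-P$. Since $(-T)_P(-T+P)_{p_1}=(-1)^TT!$, we have $A^\tb_\p=(-1)^TT!\,E_w(y^p)$. By \eqref{fp},
$$f_{p_1}=-\sum_\pm(\pm2\pi i)^{P-T-1}+O\big((4\pi)^{P-T}\big),$$
and the error term is negligible.

Now insert \eqref{Eexp}. The series $\sum_p\prod_{j\ge2}f_{p_j}(\pm2\pi ir_j)^{p_j}$ converges geometrically, because $0<r_j<1$. So the error in \eqref{Eexp} contributes $O(k^{-L})$ after normalization, and the main terms can be summed over all $p$ with $p_j\ge-1$. It follows that $(2\pi i)^{T+1}\zeta^\tb(-w)/T!$ has the expansion
$$E_w\Big(\prod_{j=2}^nf(-2\pi iy_j)-(-1)^T\prod_{j=2}^nf(2\pi iy_j)\Big).$$

Finally, substitute $f(\mp2\pi iy)=-\frac12\pm\frac i2\cot\pi y$ and expand the products. By \eqref{Edef}, on functions independent of $y_j$ the functional $E_w$ coincides with the functional of the word in which $N_{j-1}$ and $N_j$ are added together. This gives \eqref{Psidef} at $X=\pi$.\qed

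\section{A monodromy argument}

In this section we prove Proposition \ref{P2}. A relation contradicting it involves finitely many words, and we consider only those. Choose a real transcendental number $\kappa$ so large that $a\kappa-c>1$ for every letter $ak+c$ which occurs. The substitution $k=-\kappa$ embeds $\Qb(k)$ in $\C$, and by \eqref{tworings} it can be applied to the series $\Phi_w$.

For a word $w$ put $s_j=a_j\kappa-c_j$, $y_1=1$ and $y_{n+1}=0$. At $k=-\kappa$, the numbers \eqref{Edef} with all $p_j\ge0$ are the moments of the probability measure proportional to $\prod_j(y_j-y_{j+1})^{s_j-1}dy$ on $1>y_2>\dots>y_n>0$. This follows from Euler's beta integral in the variables $y_j/y_{j-1}$. Hence $\Phi_w(\pi x)$ becomes a non-zero constant times the Taylor series at $x=0$ of
$$
\varphi_w(x)=\int_{1>y_2>\dots>y_n>0}\ \prod_{j=1}^n(y_j-y_{j+1})^{s_j-1}\prod_{j=2}^n\cot\pi\big(r_j+x(y_j-r_j)\big)\,dy .
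$$
It suffices to prove the independence of these functions.

The $j$-th cotangent has simple poles with residue $1/(\pi x)$ at the points
$$z_{j,m}=r_j+(m-r_j)/x\qquad(m\in\Z).$$
We call them the {\it marked points of level $j$}. With $r_{n+1}=0$, we also mark $1=z_{1,1}$ with level $1$, and $0=z_{n+1,0}$ with level $n+1$.

Let $\Sigma=\frac1{A!}\Z$, where $A$ is the largest slope of the weight of one of our words. For $x\notin\Sigma$ the marked points of each word are distinct. In the coordinate $xy$ they lie in $n+1$ distinct classes modulo $\Z$. So their motion along any path in $\C\setminus\Sigma$ extends to an isotopy of the $y$-plane.

Fix a small $x_0>0$. Let $G=\pi_1(\C\setminus\Sigma,x_0)$, with commutator subgroup $G'$. The group $G$ acts by ring automorphisms on the germs at $x_0$ which can be continued along all paths. For each non-zero rational function of $x$ which occurs below as a difference of points, fix a germ of its logarithm at $x_0$, with $\log1=0$.

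Let $p$ and $q$ be marked points of levels $\mu<\nu$, and put $S(p,q)=s_\mu+\dots+s_{\nu-1}$. Choose a smooth simple arc from $q$ to $p$ which avoids the other marked points. Define
$$I(p,q)=\int\prod_{\mu\le j<\nu}(y_j-y_{j+1})^{s_j-1}\prod_{\mu<j<\nu}\cot\pi\big(r_j+x(y_j-r_j)\big)\,dy_j,$$
where $q=y_\nu,y_{\nu-1},\dots,y_\mu=p$ lie in this order on the arc. The powers are defined by the continuous branch of $\log(y-y')$, for $y'$ before $y$ on the arc, which extends the fixed $\log(p-q)$. In particular $I(p,q)=(p-q)^{s_\mu-1}$ if $\nu=\mu+1$, and $\varphi_w=I(1,0)$ for the straight arc. Moving the arc by the isotopy continues $I(p,q)$ along every path in $\C\setminus\Sigma$.

Let $V_l(p,q)$ be the $\C$-span of all products
$$x^{-d}I(p,z_1)I(z_1,z_2)\cdots I(z_d,q)\qquad(d\ge l),$$
with arbitrary arcs and with marked points of strictly increasing levels. We say that such a product has $d$ {\it cuts}. We write $V_l$ for $V_l(1,0)$. For a word of depth $n$ we have $V_n=0$.

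\begin{lemma}\label{L4}
\begin{enumerate}
\item Modulo $V_1(p,q)$, the germ $I(p,q)$ does not depend on the arc, and each element of $G$ multiplies it by the same constant as it multiplies $(p-q)^{S(p,q)}$. Consequently $G$ preserves $V_l$, and $(g-1)V_l\subset V_{l+1}$ for $g\in G'$.
\item For $g\in G'$ we have, with a finite sum over marked points $z$ of intermediate levels,
\begin{equation}\label{cut}
(g-1)I(p,q)\equiv\frac{2i}x\sum_z\beta_{p,z,q}(g)\,I(p,z)I(z,q)\pmod{V_2(p,q)}.
\end{equation}
With $S'=S(p,z)$ and $S''=S(z,q)$, the constant $\beta_{p,z,q}(g)$ is determined by
\begin{equation}\label{beta}
(g-1)\int_q^p\frac{(p-y)^{S'-1}(y-q)^{S''-1}}{y-z}\,dy=2\pi i\,\beta_{p,z,q}(g)\,(p-z)^{S'-1}(z-q)^{S''-1}.
\end{equation}
It depends only on $g$, on the functions $p-z$ and $z-q$, and on $S'$ and $S''$ modulo $\Z$.
\end{enumerate}
\end{lemma}
{\bf Proof of Lemma \ref{L4}:}
Any two smooth simple arcs from $q$ to $p$ are isotopic in the plane with fixed endpoints, the tangents at the endpoints being free to turn. A generic isotopy crosses marked points finitely often, one at a time. By Cauchy's theorem, the integral changes only when the arc crosses a point $z$ of level $j$ with $\mu<j<\nu$.

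At such a crossing, integrate first over all variables other than $y_j$. Apart from the $j$-th cotangent, the result is holomorphic in $y_j$ near $z$. By the residue theorem the change is $\pm(2i/x)$ times the product of the integrals over the two halves of the arc. The logarithms on these halves differ from the fixed ones by $2\pi im'$ and $2\pi im''$, with $m',m''\in\Z$. So the change equals
\begin{equation}\label{cross}
\pm e^{2\pi i(m'S'+m''S'')}\,\frac{2i}x\,I(p,z)I(z,q).
\end{equation}

Continuation along a loop replaces the arc by the transported arc, and $\log(p-q)$ by its continuation. This proves point 1. If $g\in G'$, then $\log(p-q)$ is unchanged. Adding up \eqref{cross} along an isotopy from the original arc to the transported one, we obtain \eqref{cut}. The same isotopy computes the left-hand side of \eqref{beta}, with the same crossings of $z$, the same signs and the same integers $m',m''$. This proves point 2.\qed

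\medskip
Now fix the slopes $a_1,\dots,a_n$ of the letters of a word of $W$, listed in any order. Put $\rho_j=a_j/(a_1+\dots+a_n)$. For $M\in\Z^n$ with $|M|=1$ put
$$u_j=\rho_j+(M_j-\rho_j)/x .$$
For a word with these slopes in this order, the vectors $(u_1,\dots,u_n)$ are exactly the vectors of successive differences of the chains $1=z_1,z_2,\dots,z_{n+1}=0$ with $z_j$ marked of level $j$.

For a non-empty $B\subset\{1,\dots,n\}$, let $a_B$, $\rho_B$, $M_B$ and $u_B$ denote the sums over $j\in B$. Then
$$u_B=\rho_B\,\frac{x-x_B}x,\qquad x_B=1-\frac{M_B}{\rho_B}\in\Sigma,$$
and $x_B=0$ for $B=\{1,\dots,n\}$. Call $M$ {\it generic} if the numbers $x_B$ are pairwise distinct. This excludes only the zeros of finitely many non-zero linear forms. So the generic $M$ are Zariski dense in the hyperplane $|M|=1$.

For disjoint non-empty sets $B$ and $C$, define $\beta_{B,C}:G'\to\C$ by \eqref{beta}, with $p-z=u_B$, $z-q=u_C$, and exponents $S',S''>1$ congruent to $a_B\kappa$ and $a_C\kappa$ modulo $\Z$.

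\begin{lemma}\label{L5}
Let $M$ be generic. Then $\beta_{C,B}=-\beta_{B,C}$. The functions $\beta_{B,C}$, one for each unordered pair $\{B,C\}$, are linearly independent over $\C$.
\end{lemma}
{\bf Proof of Lemma \ref{L5}:}
The substitution $y\mapsto p+q-y$ in \eqref{beta} gives the first assertion.

Next we show that $\beta_{B,C}\ne0$. Up to a power of $u_{B\cup C}$, the integral in \eqref{beta} is a branch of
$$J(\xi)=\int_0^1\frac{(1-\eta)^{S'-1}\eta^{S''-1}}{\eta-\xi}\,d\eta,\qquad \xi=\frac{u_C}{u_{B\cup C}} .$$
Here $\xi$ is a non-constant M\"obius function of $x$, so $G$ maps onto $\pi_1(\C\setminus\{0,1\})$. Let $K(\xi)=(1-\xi)^{S'-1}\xi^{S''-1}$. A loop around $[0,1]$ fixes the principal branch of $J$ and multiplies $K$ by $e^{2\pi i(S'+S'')}\ne1$. A loop around $0$ adds to $J$ a non-zero multiple of $K$. These two operations do not commute on $J$, and therefore $\beta_{B,C}\ne0$.

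Let $\chi_{B,C}$ be the character by which $G$ acts on
$$(x-x_B)^{a_B\kappa}(x-x_C)^{a_C\kappa}(x-x_{B\cup C})^{-(a_B+a_C)\kappa}.$$
Modulo multiples of $u_B^{S'-1}u_C^{S''-1}$, which $G'$ fixes, an element $h\in G$ acts on the integral in \eqref{beta} as it does on $u_{B\cup C}^{S'+S''}$. Hence
$$\beta_{B,C}(hgh^{-1})=\chi_{B,C}(h)\beta_{B,C}(g).$$
Since $M$ is generic and $\kappa$ is irrational, different unordered pairs give different characters. Non-zero eigenvectors with different characters are linearly independent.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{P2}:}\\
$\bullet$ {\bf Step 1: reduction to a linear relation.}
This step is the usual argument for the Kolchin-Ostrowski theorem \cite{Kol}. Let $\Gamma$ be the subgroup generated by the commutators
\begin{equation}\label{comm}
g=[g_{n-1},[\dots,[g_2,g_1]\dots]]\qquad(g_1,\dots,g_{n-1}\in G'),
\end{equation}
so that $\Gamma=G'$ if $n=2$. It is normal in $G$. By Lemma \ref{L4}, $(g-1)V_l\subset V_{l+n-1}$ for $g\in\Gamma$. Hence $\Gamma$ fixes $\varphi_u$ whenever $\ell(u)<n$.

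For $w\in W$, the germ $t_w(g)=(g-1)\varphi_w$ is a finite linear combination of the functions
\begin{equation}\label{elem}
x^{1-n}\prod_{j=1}^n(z_j-z_{j+1})^{s_j-1}\qquad(z_j\ \mbox{marked of level } j).
\end{equation}
These functions are eigenvectors of $G$, so $\Gamma$ fixes them. Write $\varphi=(\varphi_w)_{w\in W}$ and $t(g)=(t_w(g))_{w\in W}$. Then $g^m\varphi=\varphi+m\,t(g)$ for all $m\in\Z$.

Suppose that $P(\varphi)=0$, where $P\ne0$ is a polynomial with coefficients in the ring generated over $\C[x]$ by the $\varphi_u$ with $\ell(u)<n$. Take $P$ of minimal degree. Then the germs $e_w=(\partial_wP)(\varphi)$ are not all zero. For $g\in\Gamma$, the expression $P(\varphi+m\,t(g))$ is a polynomial in $m$ which vanishes for all $m\in\Z$. Its linear term gives
\begin{equation}\label{orth}
\sum_{w\in W}e_wt_w=0
\end{equation}
for every vector $t$ in the $\C$-span $\mathcal T$ of the vectors $t(g)$, $g\in\Gamma$.

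\smallskip
\noindent$\bullet$ {\bf Step 2: some vectors of $\mathcal T$.}
Let $h\in G$ and $w\in W$. By Lemma \ref{L4} we have $h\varphi_w-\varphi_w\in V_1$, and $\Gamma$ acts trivially on $V_1$. Hence $h\,t(g)=t(hgh^{-1})$, and $\mathcal T$ is stable under $G$. Each $t(g)$ is a finite sum of eigenvectors. Its component for each character of $G$ therefore lies in $\mathcal T$.

Fix $a_1,\dots,a_n$ and a generic $M$ as above. Let $\chi$ be the character of $\prod_ju_j^{a_j\kappa}$. The zeros $x_{\{j\}}$ of the $u_j$ are distinct and non-zero, and $\kappa$ is irrational. So the function \eqref{elem} has character $\chi$ exactly when there is a permutation $\sigma$ such that, for every $j$,
\begin{equation}\label{match}
\mbox{the $j$-th letter of $w$ has slope $a_{\sigma(j)}$}
\end{equation}
and $z_j-z_{j+1}=u_{\sigma(j)}$. Each $\sigma$ satisfying \eqref{match} corresponds to exactly one chain of marked points.

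Modulo terms with more cuts, $g-1$ acts on products as a derivation for $g\in G'$. So we can compute $(g_{n-1}-1)\cdots(g_1-1)\varphi_w$ by applying \eqref{cut} $n-1$ times, and the error terms end up in $V_n=0$. The chain belonging to $\sigma$ contributes $(2i/x)^{n-1}\prod_ju_{\sigma(j)}^{s_j-1}$ times
\begin{equation}\label{orders}
\sum\ \prod_{l=1}^{n-1}\beta_{B_l,C_l}(g_l).
\end{equation}
Here the sum runs over all ways of cutting the sequence $(\sigma(1),\dots,\sigma(n))$ into single terms, one cut at a time. The sets $B_l$ and $C_l$ are the left and right parts of the block which the $l$-th cut divides.

For $g$ as in \eqref{comm}, the operator $g-1$ acts on $\varphi_w$ as the corresponding iterated Lie bracket of the operators $g_l-1$, again because $V_n=0$. Thus the $\chi$-component of $t(g)$ is a multilinear function of the $n-1$ vectors $(\beta_{B,C}(g_l))_{B,C}$. By Lemma \ref{L5}, the vectors $(\beta_{B,C}(g'))_{B,C}$ with $g'\in G'$ span all antisymmetric arrays. So this multilinear function takes values in $\mathcal T$ on arbitrary antisymmetric arrays.

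For the $l$-th argument take the array which is $1$ at $(\{l\},\{l+1,\dots,n\})$, is $-1$ at the reversed pair, and is $0$ elsewhere. The first cut must divide the whole set, so it must use the first array and split off $1$. The second cut must then split off $2$, and so on. Hence, among the terms of the Lie bracket, only $(g_{n-1}-1)\cdots(g_1-1)$ contributes, and \eqref{orders} becomes the number $\lambda_\sigma$ defined by
$$[Y_1,[Y_2,\dots,[Y_{n-1},Y_n]\dots]]=\sum_\sigma\lambda_\sigma Y_{\sigma(1)}\cdots Y_{\sigma(n)}$$
in non-commuting variables $Y_j$. We conclude that $\mathcal T$ contains the vector with entries
$$t_w=x^{1-n}\prod_{j=1}^nu_j^{a_j\kappa-1}\cdot\sum_\sigma\lambda_\sigma\prod_{j=1}^nu_{\sigma(j)}^{-c_j(w)}.$$
Here $\sigma$ runs over the permutations satisfying \eqref{match}, and $c_j(w)$ is the constant term of the $j$-th letter of $w$.

\smallskip
\noindent$\bullet$ {\bf Step 3: conclusion.}
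Fix $x$ near $x_0$. By \eqref{orth}, the Laurent polynomial
$$\sum_{w\in W}e_w(x)\sum_\sigma\lambda_\sigma\prod_{j=1}^nU_{\sigma(j)}^{-c_j(w)}$$
vanishes at $U=(u_1,\dots,u_n)$ for every generic $M$. These points are Zariski dense in the hyperplane $|U|=1$. The weights of the words which contribute have the same slope, so these weights are equal by assumption. The Laurent polynomial is therefore homogeneous, and so it is zero.

Put $e_w=0$ for $w\notin W$. The coefficient of $\prod_jU_j^{-c_j}$ gives
$$\sum_\sigma\lambda_\sigma\,e_{(N_{\sigma(1)},\dots,N_{\sigma(n)})}=0,\qquad N_j=a_jk+c_j,$$
where $\sigma$ now runs over all permutations. This holds for all letters $N_1,\dots,N_n$, trivially so if their slopes are not those of a word of $W$. Hence the linear form $w\mapsto e_w$ vanishes on all Lie polynomials of degree $n$ in the letters.

Let $w$ be the largest word of $W$ with $e_w\ne0$. The standard bracketing of the Lyndon word $w$ is a Lie polynomial equal to $w$ plus larger words \cite[Theorem 5.1]{Re}. Our linear form takes the value $e_w\neq0$ on it. This contradiction proves Proposition \ref{P2}.\qed

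\section{Completion of the proofs of Theorems \ref{T1} and \ref{T2}}

{\bf Proof of Theorem \ref{T1}:}\\
$\bullet$ {\bf Proof of point 1:}
To each monomial of $P$ attach the multiset $\lambda=\{\lambda_1,\dots,\lambda_l\}$ of the numbers $|\ab|$ of its factors, and write $P=\sum_\lambda P_\lambda$ accordingly, with all $P_\lambda\neq0$. Put $Q_\lambda(X)=P_\lambda((\Psi_\ab(X))_\ab)$. In a monomial of $P_\lambda$, the factors of depth one are determined by the other factors. So $Q_\lambda\neq0$ by Corollary \ref{C1}.

Let $\Lambda=\prod_j\lambda_j^{\lambda_j}$. By Proposition \ref{P1} and Stirling's formula, the value of $P_\lambda$ has the asymptotic expansion
$$\Big(\frac k{2\pi ie}\Big)^{|\lambda|k}\Lambda^k\cdot c_\lambda\,\pi^{-l/2}\,S_\lambda(k)\,Q_\lambda(\pi).$$
Here $c_\lambda\in\Qb^\times$, and $S_\lambda\in k^{l/2}(1+k^{-1}\Q[[1/k]])$ is the normalized Stirling series of $\prod_j(\lambda_jk)!$.

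Keep only those $\lambda$ for which the pair $(|\lambda|,\Lambda)$ is lexicographically largest. The other terms are at least exponentially smaller than the common first factor. If the value of $P$ is zero for infinitely many $k$, we obtain
$$\sum_\lambda c_\lambda\,\pi^{-l/2}S_\lambda(k)Q_\lambda(\pi)=0\quad\mbox{in }\C((k^{-1/2})).$$
The terms with even $l$ and those with odd $l$ cancel separately. Take a non-empty one of these two groups. After multiplying by a power of $\sqrt\pi$, we may replace $\pi$ by $X$. By \eqref{tworings} each $Q_\lambda$ is a non-zero element of $\Qb(k)[[X]]$. So the coefficient of a suitable power of $X$ gives a non-trivial relation $\sum_\lambda q_\lambda S_\lambda=0$ with $q_\lambda\in\Qb(k)$.

Take such a relation with as few terms as possible. It has at least two terms. We have
$$S_\lambda(k+1)=U(k)R_\lambda(k)S_\lambda(k),\qquad R_\lambda(k)=\prod_j\prod_{m=1}^{\lambda_j}(\lambda_jk+m),$$
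where the series $U$ depends only on $|\lambda|$ and $\Lambda$. Replace $k$ by $k+1$ in the relation. By minimality, $R_\lambda(k)q_\lambda(k+1)/q_\lambda(k)$ is the same for all its terms. Hence the polynomials $R_\lambda$ have the same roots modulo $\Z$, counted with multiplicity. But the number of roots congruent to $-1/d$ is the number of elements of $\lambda$ divisible by $d$, and these numbers determine $\lambda$. This contradiction proves point 1.\\
$\bullet$ {\bf Proof of point 2:}
By Lemma \ref{L2}, $Z_k$ vanishes on $\mathfrak R_\eps$. Modulo products of non-empty words, the element \eqref{Rdef} is $\ab+(-1)^{\eps|\ab|}\bar\ab$. So Lemma \ref{L3} and induction on the weight show that every $h\in\mathfrak H$ is congruent modulo $\mathfrak R_\eps$ to a polynomial $P$ in the words of $\mathcal L_\eps$. If $P\ne0$, then $Z_k(h)\ne0$ for all large $k$, by point 1 with $\tb(\ab)=\ab$. This gives all the assertions.\qed

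\medskip
\noindent{\bf Proof of Theorem \ref{T2}:}
We treat the two parities of $k$ separately. Point 2 is contained in Corollary \ref{C1}.

Write $[w]=\zeta^C(-w)$. In this proof, juxtaposition and powers of words denote concatenation. Let $w$ be a palindrome of depth $n$ and even weight $T$. Let $w_j$ be its suffix of length $j$, and put $W_j=|w_j|$. Lemma \ref{L2} becomes
\begin{equation}\label{pal}
2[w]=-\sum_{j=1}^{n-1}\tau_j,\qquad\tau_j=(-1)^{W_j}[w_j][w_{n-j}].
\end{equation}
Since $W_j+W_{n-j}=T$ is even, we have $\tau_j=\tau_{n-j}$.

\smallskip
\noindent$\bullet$ {\bf Special points are zeros:}
Formula \eqref{pal} also holds for a fixed palindrome $w\in\N^n$ of even weight. Let $w$ be special and $0<j<n$. Then one of $w_j$ and $w_{n-j}$ is special: either of them for the first form in \eqref{shapes}, the one of odd length for the second, and the shorter one for the third. So $[w]=0$ by induction on $n$.

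\smallskip
\noindent$\bullet$ {\bf Proof of point 1:}
Let $w=(a_1k+c_1,\dots,a_nk+c_n)$, and suppose that $[w]=0$ for infinitely many $k\equiv\eps\pmod2$. We must show that $w$ has even letters and one of the forms \eqref{shapes}. By point 2, $w$ is a palindrome of even weight $T$, so we may assume $n\ge2$.

Call a word {\it ordinary} if it is not a palindrome of even weight. Put $U_j=W_j!\,(T-W_j)!\,(2\pi)^{-T}$. By Corollary \ref{C1} we have $\tau_j\ll U_j$, and $|\tau_j|\ge k^{-C}U_j$ if both $w_j$ and $w_{n-j}$ are ordinary. For $j<j'\le n/2$ the quotient $U_{j'}/U_j$ is exponentially small. Hence \eqref{pal} shows that there is no $j\le n/2$ with the following property:
\begin{quote}
$(*)$ $w_j$ and $w_{n-j}$ are ordinary, and $\tau_l/U_j$ is exponentially small for each $l<j$.
\end{quote}

Let $A$ be the first letter of $w$. If $A$ were odd, then $j=1$ would satisfy $(*)$. So $A$ is even. If $w=A^n$, we are done.

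Otherwise $w$ begins with $A^mB$, where $m\geq1$ and $B\ne A$, and then $n\ge2m+1$. If $n=2m+1$, then $w=A^mBA^m$, and $B$ is even because $T$ is. So let $n\ge2m+2$.

For $j\le m$ we have $w_j=A^j$, hence $\tau_j=0$. The word $w_{m+1}=BA^m$ is ordinary. Since $j=m+1$ does not satisfy $(*)$, the word $w'=w_{n-m-1}$ is a palindrome of even weight. Hence $B$ is even. Moreover $w'$ is also a prefix of $w$, so $w$ has period $m+1$. Since $w$ ends with $BA^m$, we obtain
$$w=(A^mB)^tA^m\qquad\mbox{with }t\ge2 .$$
If $m=1$, this is the second form in \eqref{shapes}.

It remains to exclude $m\ge2$. In that case $m+2\le n/2$, and we show that $j=m+2$ satisfies $(*)$. The words
$$w_{m+2}=ABA^m,\qquad w_{n-m-2}=A^{m-1}B(A^mB)^{t-2}A^m$$
are not palindromes, so they are ordinary. We only have to estimate $\tau_{m+1}=[BA^m][w']$, where $w'=(A^mB)^{t-1}A^m$.

If $t=2$, then $w'$ is special and $\tau_{m+1}=0$. Let $t\ge3$ and put $V=mA+B$. Apply \eqref{pal} to $w'$, which has weight $T-V$. Its first $m$ terms vanish, so $[w']\ll V!\,(T-2V)!\,(2\pi)^{V-T}$. Therefore
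$$\tau_{m+1}\ll\binom{2V}{V}^{-1}(2V)!\,(T-2V)!\,(2\pi)^{-T}\le\binom{2V}{V}^{-1}U_{m+2},$$
because both $2V$ and $T-2V$ are at least $V+A=W_{m+2}$. Thus $j=m+2$ satisfies $(*)$, which is impossible. This completes the proof of Theorem \ref{T2}.\qed

\end{document}
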